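\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Deterministic Weighted Scale-free Ultrasmall-world Networks\\ with Optimal Traffic Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct deterministic growing weighted networks that have exactly the weight, strength and degree distributions and the degree correlations of the weighted pseudofractal web of Zhang, Zhang, Zhou and Guan, and whose clustering coefficient is within any prescribed $\varepsilon$ of that of the web. In the new networks the variance of random-walk traffic is $O(1/\varepsilon)$ times its mean, for every set of nodes or links, every time window and every network size. In the original web this ratio grows, for long windows, as a power of the node strength, with an exponent that we determine. The diameter also falls from order $\ln N$ to $4\ln\ln N/\ln\frac{\gamma-1}{\gamma-2}+O(1)$, where $\gamma$ is the degree exponent. Among all recursions with the same attachment quotas, the order $1/\varepsilon$ is optimal, and the diameter is optimal up to an additive constant.
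\end{abstract}

\section{Introduction}

Deterministic models allow the structure of a complex network, and the processes running on it, to be treated exactly. The first scale-free example is due to Barab\'asi, Ravasz and Vicsek~\cite{BRV}. Dorogovtsev, Goltsev and Mendes then built the pseudofractal web~\cite{DGM}, which is also highly clustered, and Comellas \emph{et al.} generalized it~\cite{CFR}. A weighted version was given by Dorogovtsev and Mendes~\cite{DM}. Zhang, Zhang, Zhou and Guan~\cite{ZZZG} extended it to a two-parameter family $G(t)$ with three power laws, large clustering and diameter $t+1$. They proposed their recursion as a means of restraining traffic fluctuations.

That proposal rests on the fluctuation law of Meloni \emph{et al.}~\cite{Meloni} and its weighted form~\cite{ZZ2}, which treat arrivals as a Poisson process. A random walker, however, tends to return to the nodes it has just left, and corrections to Poisson scaling are known~\cite{EBK}. Hwang, Lee and Kahng showed that return probabilities decay anomalously slowly at the hubs of unweighted hierarchical networks~\cite{HLK}. Return times to the hubs of the unweighted web were computed in Ref.~\cite{PAZ}, and the spectrum of a related weight-driven family in Ref.~\cite{ZGY}.

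Other scale-free models have shorter distances or faster mixing. Cohen and Havlin showed that $\ln\ln N$ is the least possible order of distances, and attained it with a static, tree-like construction~\cite{CH}. Consider preferential attachment with two links per new node and degree exponent $2<\gamma<3$. Its typical distance is asymptotic to $4\ln\ln N/|\ln(\gamma-2)|$, and its diameter is larger by $(2/\ln2+o(1))\ln\ln N$~\cite{DMM,CGH}. Linear preferential attachment also produces expanders~\cite{MPS}. These graphs are random, and their clustering vanishes. Explicit growing expanders exist too~\cite{DSV}, but they are regular and require links to be deleted.

In this paper we keep the number of new neighbors that each node of $G(t)$ receives at each step, and change only which old nodes share a new neighbor. We show that $G(t)$ is far from optimal in this class, both for traffic fluctuations and for distances, and we construct networks that are optimal for both at once. The idea of giving up a few triangles for long-range connections comes from Refs.~\cite{WS,KE}. We arrange these connections using the hubs-first filling of Ref.~\cite{CH} and the expander of Margulis, Gabber and Galil~\cite{GG,HLW}. What is new is a deterministic growth rule that achieves all this with the exact statistics of $G(t)$, together with matching lower bounds.

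\section{The model}

Fix integers $m\ge1$ and $\delta\ge0$, and put
\[
a=1+m\delta,\qquad b=a+m,\qquad c=a+2m,\qquad \kappa=\frac{\ln c}{\ln(c/b)} .
\]
Since $b^2>c$, we have $\kappa>2$. The letter $K$ denotes positive constants that depend only on $m$ and $\delta$ and may change from line to line. We write $\asymp$ for equality up to such factors.

\paragraph{Admissible recursions.}
Let $V_t$ be the node set after $t$ steps. Let $s_i(t)$ be the strength of node $i$, that is, the total weight of its links. At $t=0$ the network is a triangle with unit weights. Step $t\ge1$ has three parts.
\begin{enumerate}
\item Choose a loopless multigraph $Q_t$ on $V_{t-1}$ in which node $i$ has degree $m\,s_i(t-1)$.
\item Multiply all existing weights by $a$.
\item For each edge $xy$ of $Q_t$, create a node and join it to its \emph{parents} $x$ and $y$ by links of unit weight.
\end{enumerate}
We call every network grown in this way \emph{admissible}. The word ``link'' refers to the network and ``edge'' to auxiliary multigraphs. The network $G(t)$ of Ref.~\cite{ZZZG} is obtained when $Q_t$ consists of $mw$ copies of each link of weight $w$.

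Let $t_i$ be the birth step of node $i$ and $n_i=t-t_i$ its age. Each step multiplies strengths by $b$ and the total weight $W_t$ by $c$, and step $t$ creates $\nu_t=mW_{t-1}$ nodes. Hence, whatever the $Q_t$,
\begin{equation}\label{counts}
s_i(t)=2b^{n_i},\qquad W_t=3c^t,\qquad \nu_t=3mc^{t-1},\qquad N_t=|V_t|=\frac{3(c^t+\delta+1)}{\delta+2}.
\end{equation}
In particular $3c^t/(\delta+2)\le N_t\le3c^t$.

\paragraph{A wiring pattern.}
For each $u\ge0$ we define a loopless multigraph $Y_u$ on $V_u$ with degrees $s_i(u)$. If $u<6$, only (Y3) below is performed. If $u\ge6$, put $z=u-6$ and number the nodes of $V_z$ in order of birth. Form a list of $S=6c^z$ tokens in which the nodes, in this order, own $s_i(z)$ consecutive tokens each.

(Y1) Join each node $j\ge4$ of $V_z$ to its \emph{sponsor}, the owner of token $j-3$. Every node owns at least two tokens, so the sponsor precedes $j$.

(Y2) Let $L=\lceil\sqrt S\,\rceil$, so that $S\le L^2\le2S$. On $\mathbb Z_L^2$ take the $8$-regular multigraph that joins $(x,y)$ to
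\[
(x+2y,y),\quad(x+2y+1,y),\quad(x,y+2x),\quad(x,y+2x+1).
\]
Number its points lexicographically. Assign point $p$ to the owner of token $p$ if $p\le S$, and to the owner of token $p-S$ otherwise. Replace the ends of each edge by the nodes assigned to them, and discard loops.

(Y3) So far, node $i\in V_z$ has used at most $2s_i(z)+16s_i(z)\le s_i(u)/2$ of its $s_i(u)$ edge ends, because $b^6\ge64$. List all unused ends of the nodes of $V_u$, node by node. Their number is even, say $2h$. Join the $p$th end to the $(p+h)$th, for $1\le p\le h$. A node has at most $2b^u$ unused ends, while two initial nodes other than it have at least $2b^u$ between them. So no node has more than $h$, and no loop arises.

The multigraph on $\mathbb Z_L^2$ has second adjacency eigenvalue at most $5\sqrt2$ for every $L$ (see \cite{GG} and \cite[Theorem 8.2]{HLW}). We have $8-5\sqrt2>9/10$, and node $i$ receives at least $s_i(z)$ points. Therefore, for $u\ge6$ and every real function $\phi$ on $V_u$,
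\begin{equation}\label{expander}
\sum_{xy\in Y_u}(\phi_x-\phi_y)^2\ \ge\ \frac9{10}\,\min_{\mu}\sum_{i\in V_z}s_i(z)(\phi_i-\mu)^2 .
\end{equation}

\paragraph{The networks $H_A(t)$.}
Fix an integer $A\ge1$. For $t\le A$, follow the rule of $G(t)$. For $t>A$, put $u=t-1-A$ and let $Q_t$ consist of
\begin{itemize}
\item $mw$ copies of each link born after step $u$, where $w$ is its weight at time $t-1$;
\item $ma^A$ copies of $Y_u$.
\end{itemize}
At time $t-1$, the links at $i\in V_u$ that were born by step $u$ have total weight $a^As_i(u)$. So $Q_t$ has the required degrees. In words, a link generates triangles for $A$ steps, and afterwards its quota is pooled and rewired according to $Y_u$.

We call the nodes created from the copies of $Y_u$ \emph{bridges}. Step $t>A$ creates $ma^AW_u=\eta\nu_t$ of them, where
\[
\eta=(a/c)^A .
\]
No link is ever removed.

\paragraph{Traffic.}
We use the traffic model of Refs.~\cite{Meloni,ZZ2,ZZZG}, but without the Poisson approximation. Independent walkers step from $i$ to $j$ with probability $P_{ij}=w_{ij}/s_i$, and start from the stationary law $\pi_i=s_i/(2W_t)$. The number of walkers in a window of $M$ steps is uniform on $\{R-\Delta,\dots,R+\Delta\}$.

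For a nonempty set $U$ of nodes, the traffic $f_U$ is the number of visits to $U$, and we put $p_U=\pi(U)$. For a nonempty set $U$ of links, $f_U$ is the number of traversals, and $p_U$ is the weight of $U$ divided by $W_t$. Let $F_U(M)$ be the Fano factor, the variance divided by the mean, of the count of a single walker. Conditioning on the number of walkers gives
\begin{equation}\label{law}
\langle f_U\rangle=RMp_U,\qquad
\sigma_U^2=\langle f_U\rangle\Big(F_U(M)+\langle f_U\rangle\frac{\Delta^2+\Delta}{3R^2}\Big).
\end{equation}
The formulas of Ref.~\cite{ZZZG} are Eq.~(\ref{law}) with $F_U$ replaced by $1$. For a node or link with a given birth step, $F_U$ is the only quantity in Eq.~(\ref{law}) that depends on the wiring. We write $F_U(\infty)$ for its limit as $M\to\infty$.

\section{Structural properties}

We first state the results, and then derive them one property at a time. Throughout, $t\ge1$. The \emph{clustering loss} $\ell_t$ of an admissible network is the average clustering coefficient of $G(t)$ minus that of the network.

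\begin{theorem}\label{T1}
The network $H_A(t)$ has the same weight, strength and degree distributions and the same degree correlations as $G(t)$. Moreover:
\begin{enumerate}
\item[(i)] $F_U(M)\le11c^7/\eta$ for every set $U$ of nodes or of links and every $M$;
\item[(ii)] $0\le\ell_t\le4\eta/3$;
\item[(iii)] its diameter is at most $4\log_\kappa t+2A+23$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
In every admissible network:
\begin{enumerate}
\item[(i)] $F_i(M)\ge1-3\pi_i\ge m/c$ for every node $i$ and every $M$;
\item[(ii)] if $\ell_\tau\le\varepsilon$ for all $\tau\le t$, then some node set $U$ has
\[
F_U(\infty)\ge\frac1{16\,[\,c\varepsilon/m+(b/c)^t\,]};
\]
\item[(iii)] the mean distance, and hence the diameter, is at least $4\log_\kappa t-K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Put $\omega=a+m/2$, $\rho=b/\omega>1$, $\theta=c/\omega$ and $\beta=\ln\rho/\ln\theta$. In $G(t)$, uniformly in $i$, $t$ and $M$,
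\begin{equation}\label{GM}
F_i(M)\asymp\min\{\rho^{\,n_i},M^\beta\}.
\end{equation}
For long windows,
\begin{equation}\label{Ginf}
F_i(\infty)=\Gamma_i\,\rho^{\,n_i}-1+\Big(1-\frac4{3\theta}\Big)\pi_i ,
\end{equation}
where $\Gamma_i\in[8/9,7]$ does not depend on $t$. For the three initial nodes, $\Gamma_i=\frac89+\frac4{9\theta}$. Every single link $e$ has $F_e(M)\le9$.
\end{theorem}

Given $0<\varepsilon\le1$, take the least $A\ge1$ with $4\eta/3\le\varepsilon$. Then $\eta\ge3\varepsilon/(4c)$. So $H_A$ has clustering loss at most $\varepsilon$ at all times, and all its Fano factors are at most $15c^8/\varepsilon$. By Theorem~\ref{T2}(ii), no admissible recursion does better by more than a constant factor once $(b/c)^t\le\varepsilon$.

\subsection{Weight, strength and degree distributions}

In any admissible network, the $2\nu_\tau$ links born at step $\tau\ge1$ have weight $a^{t-\tau}$, and the three initial links have weight $a^t$. Strengths are given by Eq.~(\ref{counts}). Node $i$ receives $2mb^{\tau-1-t_i}$ children at each step $\tau>t_i$, so its degree is
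\begin{equation}\label{degree}
k_i=2+2m\,\frac{b^{n_i}-1}{b-1}\ \le\ s_i .
\end{equation}
None of these quantities depends on the $Q_\tau$, so the three distributions are exactly those of $G(t)$. As found in Ref.~\cite{ZZZG}, degrees and strengths have exponent $\gamma=1+\ln c/\ln b$. For $\delta\ge1$, weights have exponent $1+\ln c/\ln a$. Note that $2<\gamma<3$ and $\kappa=(\gamma-1)/(\gamma-2)$.

\subsection{Traffic fluctuations}

We begin with the standard spectral expressions for the variance (see, e.g., Ref.~\cite{AF}). Let $1=\lambda_1>\lambda_2\ge\dots>-1$ be the eigenvalues of $P$, with eigenfunctions $\psi_l$ orthonormal with respect to $\pi$. All sums over $l$ below run over $l\ge2$. Define
\[
q_M(\lambda)=\sum_{k=1}^{M-1}\Big(1-\frac kM\Big)\lambda^{k-1}=\frac1M\sum_{j=0}^{M-1}\frac{1-\lambda^j}{1-\lambda},\qquad g_M(\lambda)=1+2\lambda q_M(\lambda).
\]
For $|\lambda|<1$ these two expressions for $q_M$, together with $\sum_{j<M}\lambda^j\ge0$, give
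\begin{equation}\label{qbound}
0\le q_M(\lambda)\le\min\Big\{M,\frac1{1-\lambda}\Big\},\qquad g_M(\lambda)\ge0,\qquad \lim_{M\to\infty}g_M(\lambda)=\frac{1+\lambda}{1-\lambda}.
\end{equation}

For a node set $U$, expand $\one_U-p_U=\sum_l\alpha_l\psi_l$. The covariance of visits at lag $k$ is $\sum_l\alpha_l^2\lambda_l^k$, so
\begin{equation}\label{Fnode}
F_U(M)=\frac1{p_U}\sum_l\alpha_l^2\,g_M(\lambda_l).
\end{equation}
For a link set $U$, let $h(x)\in[0,1]$ be the probability that a step from $x$ uses $U$, and expand $h-p_U=\sum_l\alpha_l\psi_l$. By reversibility, the covariance of traversals at lag $k\ge1$ is $\sum_l\alpha_l^2\lambda_l^{k-1}$. Thus
\begin{equation}\label{Flink}
F_U(M)=1-p_U+\frac2{p_U}\sum_l\alpha_l^2\,q_M(\lambda_l).
\end{equation}
In both cases $\sum_l\alpha_l^2\le p_U$. With the relaxation time $\Lambda=1/(1-\lambda_2)$, we obtain
\begin{equation}\label{FLambda}
F_U(M)\le1+2\Lambda .
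\end{equation}

For a single node, Eq.~(\ref{Fnode}) reads $F_i(M)=\sum_l\mu_l\,g_M(\lambda_l)$, where $\mu_l=\pi_i\psi_l(i)^2$. These weights satisfy
\[
\sum_l\mu_l=1-\pi_i,\qquad\sum_l\mu_l\lambda_l=P_{ii}-\pi_i=-\pi_i .
\]
For $M\ge2$ we have $g_M=1+2(1-1/M)(\lambda+\lambda^2q_{M-1})$. Hence $g_M\ge1+2(1-1/M)\lambda$ for all $M\ge1$, and $F_i(M)\ge1-3\pi_i$. Since $\pi_i\le b/(3c)$, this proves Theorem~\ref{T2}(i).

We now bound $\Lambda$. For a function $\phi$ on $V_t$ and $\tau\le t$, put
\[
\Phi_\tau(\phi)=\sum_{i\in V_\tau}s_i(\tau)\phi_i^2,\qquad \En_\tau(\phi)=\sum_{ij}w_{ij}(\tau)(\phi_i-\phi_j)^2 ,
\]
where the second sum is over the links present at time $\tau$. The variational formula for the relaxation time is
\[
\Lambda=\max_{\phi\text{ nonconstant}}\ \min_\mu\ \frac{\Phi_t(\phi-\mu)}{\En_t(\phi)} .
\]

For a node $v$ born at step $\tau$ with parents $x,y$, write $\phi_v=\frac12(\phi_x+\phi_y)+\xi_v$. Let $\tilde\phi$ be the function on $V_\tau$ obtained by setting these $\xi_v$ to zero. Let $D_\tau$ be the sum of $(\phi_i-\phi_j)^2$ over the links born at step $\tau$. Expanding the squares and using the degrees of $Q_\tau$, we find
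\begin{align}
\En_\tau(\phi)&=a\,\En_{\tau-1}(\phi)+D_\tau,&
D_\tau&=2\sum_v\xi_v^2+\frac12\sum_{xy\in Q_\tau}(\phi_x-\phi_y)^2,\label{idE}\\
\Phi_\tau(\phi-\tilde\phi)&=2\sum_v\xi_v^2,&
\Phi_\tau(\tilde\phi)&=c\,\Phi_{\tau-1}(\phi)-\frac12\sum_{xy\in Q_\tau}(\phi_x-\phi_y)^2.\label{idPhi}
\end{align}
The triangle inequality for the norm $\sqrt{\Phi_\tau}$ now gives $\sqrt{\Phi_\tau(\phi)}\le\sqrt{c\,\Phi_{\tau-1}(\phi)}+\sqrt{D_\tau}$.

Iterate this $j=\min\{t,A+7\}$ times. We have
\[
\sum_{k<j}a^kD_{t-k}\le\En_t,\qquad\sum_{k<j}(c/a)^k\le\frac a{2m}(c/a)^{A+7}\le\frac{c^7}{2\eta}.
\]
By the Cauchy--Schwarz inequality, for every constant $\mu$,
\begin{equation}\label{extend}
\sqrt{\Phi_t(\phi-\mu)}\le\sqrt{c^j\,\Phi_{t-j}(\phi-\mu)}+\sqrt{\frac{c^7}{2\eta}\,\En_t(\phi)} .
\end{equation}

It remains to bound the first term in $H_A(t)$. If $t\ge A+7$, then $Q_t$ contains $ma^A$ copies of $Y_u$, with $u\ge6$ and $z=t-j$. By Eqs.~(\ref{expander}) and~(\ref{idE}), a suitable $\mu$ satisfies
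\[
\En_t(\phi)\ge D_t\ge\tfrac9{20}\,a^A\,\Phi_{t-j}(\phi-\mu).
\]
If $t<A+7$, take for $\mu$ the average of $\phi$ over the initial triangle. Then $\Phi_0(\phi-\mu)=\frac23\En_0(\phi)\le\frac23a^{-t}\En_t(\phi)$. In both cases $c^j\Phi_{t-j}(\phi-\mu)\le\frac{20}9c^7\En_t(\phi)/\eta$. Equation~(\ref{extend}) yields
\begin{equation}
\Lambda\le\Big(\sqrt{20/9}+\sqrt{1/2}\Big)^2\frac{c^7}\eta\le\frac{5c^7}\eta .
\end{equation}
With Eq.~(\ref{FLambda}), this proves Theorem~\ref{T1}(i).

\subsection{Traffic fluctuations in the original web}

In $G(t)$ the sum over $Q_\tau$ in Eqs.~(\ref{idE}) and~(\ref{idPhi}) equals $m\En_{\tau-1}$. Hence
\begin{equation}\label{Gid}
\En_\tau(\phi)=\omega\,\En_{\tau-1}(\phi)+2\sum_v\xi_v^2,\qquad
\Phi_\tau(\tilde\phi)=c\,\Phi_{\tau-1}(\phi)-\frac m2\En_{\tau-1}(\phi).
\end{equation}
Energies thus grow by a factor $\omega$ per step, while strengths grow by the larger factor $b$. This mismatch is the source of the excess fluctuations.

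\paragraph{Long windows.}
For a vector $\zeta$ with zero sum, define the convex function
\[
\Omega_t(\zeta)=\max_\phi\,[\,2\zeta\cdot\phi-\En_t(\phi)\,]=\frac1{2W_t}\sum_l\frac{(\zeta\cdot\psi_l)^2}{1-\lambda_l},
\]
and put $r_i(t)=\Omega_t(\one_i-\pi)$. Then $s_ir_i=\sum_l\mu_l/(1-\lambda_l)$, so
\begin{equation}\label{Fr}
F_i(\infty)=2s_ir_i-1+\pi_i .
\end{equation}
Maximizing first over the $\xi_v$ in Eq.~(\ref{Gid}) gives
\[
\Omega_t(\zeta)=\frac1\omega\,\Omega_{t-1}(\zeta')+\frac12\sum_{v\text{ born at }t}\zeta_v^2 .
\]
Here $\zeta'$ arises from $\zeta$ by moving half of each $\zeta_v$ to each parent of $v$. This operation maps the stationary law at time $t$ to that at time $t-1$. Each new node has $\pi_v=1/W_t$. So an old node $i$, and a new node $v$ with parents $x,y$, satisfy
\begin{align}
r_i(t)&=\frac{r_i(t-1)}\omega+\frac m{6c^{t+1}},\label{rold}\\
r_v(t)&=\frac12-\frac1{W_t}+\frac m{6c^{t+1}}+\frac1\omega\,\Omega_{t-1}\Big(\frac{\one_x+\one_y}2-\pi\Big).\label{rnew}
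\end{align}

On the triangle, $r_i(0)=2/9$. By convexity, both right-hand sides are at most $\frac12+\omega^{-1}\max_jr_j(t-1)$. Since $\omega\ge3/2$, induction gives $r_i(t)\le3/2$ for all $i$ and $t$. Equation~(\ref{rnew}) also gives $r_v(t_v)\ge\frac12-\frac19$. The solution of Eq.~(\ref{rold}) is
\begin{equation}\label{rsol}
r_i(t)+\frac1{9\theta c^t}=\omega^{-n_i}\Big(r_i(t_i)+\frac1{9\theta c^{t_i}}\Big)\le2\omega^{-n_i}.
\end{equation}
Substitution into Eq.~(\ref{Fr}) proves Eq.~(\ref{Ginf}), with $\Gamma_i=4r_i(t_i)+4/(9\theta c^{t_i})$.

Now let $e=xy$ be a link of age $j$. It has weight $a^j$, and both its ends have age at least $j$. In Eq.~(\ref{Flink}) we have $\alpha_l=p_e[\psi_l(x)+\psi_l(y)]/2$. Equations~(\ref{qbound}) and~(\ref{rsol}) and convexity then give
\[
F_e(M)\le1+4a^j\,\Omega_t\Big(\frac{\one_x+\one_y}2-\pi\Big)\le1+8(a/\omega)^j\le9 .
\]

\paragraph{Arbitrary windows.}
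Put
\[
J=\sum_l\frac{\mu_l}{1-\lambda_l+1/M}=\max_{\phi\ne0,\ \pi\cdot\phi=0}\ \frac{s_i\phi_i^2}{\En_t(\phi)+\Phi_t(\phi)/M},
\]
where the second equality is the Cauchy--Schwarz inequality in the eigenbasis. We first compare $F_i(M)$ with $J$. By Eq.~(\ref{qbound}), $F_i(M)\le1+4J$. For $0\le\lambda<1$ and $k=\lfloor M/2\rfloor+1$, the inequality $\lambda^k\le1/[1+k(1-\lambda)]$ gives
\[
g_M(\lambda)\ge\frac{1-\lambda^k}{1-\lambda}\ge\frac1{1-\lambda+1/k}\ge\frac1{2(1-\lambda+1/M)} .
\]
Negative eigenvalues contribute at most $1$ to $J$, so $F_i(M)\ge(J-1)/2$. We also know that $F_i(M)\ge m/c$. It therefore suffices to prove $J\asymp\min\{\rho^{n_i},M^\beta\}$.

For the lower bound, let $j=\min\{n_i,\lfloor\log_\theta M\rfloor\}$. Take $\phi=\one_i-\pi_i(t-j)$ on $V_{t-j}$, and extend it to $V_t$ with all $\xi_v=0$. Each extension multiplies $\sum_xs_x\phi_x$ by $c$, so $\pi\cdot\phi=0$. We have $\phi_i\ge2/3$, and Eq.~(\ref{Gid}) gives $\En_t=\omega^js_i(t-j)$ and $\Phi_t\le c^js_i(t-j)$. Hence
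\[
J\ge\frac49\,\frac{\rho^j}{1+\theta^j/M}\ge\frac2{9\rho}\min\{\rho^{n_i},M^\beta\}.
\]

For the upper bound, Eq.~(\ref{rsol}) gives $J\le s_ir_i\le4\rho^{n_i}$. This settles the case $M>\theta^{n_i}$. Otherwise let $j=\lceil\log_\theta M\rceil\le n_i$. By Eq.~(\ref{Gid}) and the triangle inequality, every $\phi$ satisfies
\[
\sqrt{c\,\Phi_{\tau-1}}\le\sqrt{\Phi_\tau}+\Big(2\sum_v\xi_v^2\Big)^{1/2}+\Big(\frac m2\En_{\tau-1}\Big)^{1/2}\le\sqrt{\Phi_\tau}+\sqrt{2\En_\tau}.
\]
Iterating, and using $\En_{t-k}\le\omega^{-k}\En_t$, we get
\[
\sqrt{\Phi_{t-j}}\le c^{-j/2}\sqrt{\Phi_t}+\frac{\omega^{-j/2}}{\sqrt\theta-1}\sqrt{2\En_t}.
\]
Therefore $s_i(t)\phi_i^2\le b^j\Phi_{t-j}\le K\rho^j(\En_t+\Phi_t/M)$, and so $J\le KM^\beta$. This completes the proof of Theorem~\ref{T3}.

The exponent $\beta$ agrees with the hub spectral dimension of Ref.~\cite{HLK}. Indeed, $2(1-\beta)=d_s(\gamma-2)/(\gamma-1)$ with $d_s=2\ln c/\ln\theta$. For $m=1$ and $\delta=0$, the value of $F_i(\infty)$ at the initial nodes also follows by renewal theory from the moments of the return time, which were studied in Ref.~\cite{PAZ}.

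\paragraph{Tolerable load.}
Take $\Delta=0$, and let the number of walkers $R$ depend on $t$. Equation~(\ref{law}) and the three theorems give, for fixed $A$,
\[
\sup_{i,M}\frac{\sigma_i^2}M\ \text{ is of order }\
\begin{cases}R\,\big(b^2/(c\omega)\big)^t&\text{in }G(t),\\[2pt] R\,(b/c)^t&\text{in }H_A(t).\end{cases}
\]
The variance per unit time therefore stays bounded at all nodes of $G(t)$ exactly when $R=O((c\omega/b^2)^t)$. In $H_A(t)$ it stays bounded exactly when $R=O((c/b)^t)$. By Theorem~\ref{T2}(i), no admissible network tolerates a larger order of load. For $m=2$ and $\delta=1$, the permitted growth per step rises from $28/25$ to $7/5$.

The condition $R\le(c/a)^t$ of Ref.~\cite{ZZZG} keeps the traffic on links bounded, but it is not sufficient for nodes. At $R=(c/a)^t$, even the mean traffic at an initial node, $M(b/a)^t/3$, diverges.

\subsection{Clustering coefficient}

Call a node \emph{open} if its parents are not adjacent, and \emph{closing} otherwise. The initial nodes count as closing. Nodes born at the same step $\tau\ge1$ are never adjacent. So every triangle except the initial one consists of a closing node and its two parents.

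Node $i$ has $k_i-2$ children. It lies in one triangle for each closing child, and in one more if it is itself closing. In $G(t)$ all nodes are closing, which gives the value $C_i=2/k_i$ of Ref.~\cite{ZZZG}. For a general admissible network, denote the parents of $v$ by $x_v,y_v$. Then
\begin{equation}\label{loss}
\ell_t=\frac1{N_t}\sum_{v\text{ open}}\left[\binom{k_v}2^{-1}+\binom{k_{x_v}}2^{-1}+\binom{k_{y_v}}2^{-1}\right].
\end{equation}
A parent has degree at least $4$, so each bracket is at most $4/3$. In $H_A(t)$ only bridges can be open, and there are at most $\eta N_t$ of them. This proves Theorem~\ref{T1}(ii).

At each step, the bridges form a fraction at most $(a/b)^A$ of the new children of any node. Therefore
\[
\big[1-(a/b)^A\big]\frac{2(k_i-2)}{k_i(k_i-1)}\le C_i\le\frac2{k_i},
\]
and the scaling $C(k)\sim1/k$ is preserved as well.

We next show that a small clustering loss forces large fluctuations. Suppose $\ell_\tau\le\varepsilon$ for all $\tau\le t$, and put $X=c\varepsilon/m+(b/c)^t$. A node born at step $\tau$ has degree $2$ at that time. So by Eq.~(\ref{loss}), at most $\varepsilon N_\tau\le3\varepsilon c^\tau$ of these nodes are open. At time $t$, the open nodes thus have total stationary mass at most
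\[
\sum_{\tau\le t}3\varepsilon c^\tau\,\frac{b^{t-\tau}}{3c^t}\le\frac{c\varepsilon}m .
\]

Delete the open nodes, and order the others by birth. The earlier neighbors of each remaining node form a clique of size at most two, so the remaining graph has treewidth at most two. We use the standard separator theorem for such graphs~\cite{RS}: for any nonnegative node masses, one can remove at most three nodes so that each component has at most half of the total mass. Three nodes have stationary mass at most $(b/c)^t$. We have thus found a set $Z$ with $\pi(Z)\le X$ whose removal from the network leaves components of mass at most $1/2$.

If $X\le1/4$, some union $U$ of these components has mass $p\in[1/4,1/2]$. To see this, take one component of mass at least $1/4$ if there is one, and otherwise add components until the mass reaches $1/4$. Every link leaving $U$ ends in $Z$. In the notation of Eq.~(\ref{Fnode}),
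\[
\sum_l\alpha_l^2=p(1-p)\ge\frac3{16},\qquad\sum_l(1-\lambda_l)\alpha_l^2=\frac{\En_t(\one_U)}{2W_t}\le X .
\]
The Cauchy--Schwarz inequality gives $\sum_l\alpha_l^2/(1-\lambda_l)\ge p^2(1-p)^2/X$. Hence
\[
F_U(\infty)\ge(1-p)\Big(\frac{2p(1-p)}X-1\Big)\ge\frac12\Big(\frac3{8X}-1\Big)\ge\frac1{16X}.
\]
If $X>1/4$, take for $U$ a single newest node. Its mass is at most $1/9$, so $F_U(\infty)\ge2/3>1/(16X)$ by Theorem~\ref{T2}(i). This proves Theorem~\ref{T2}(ii).

\subsection{Diameter}

As in Ref.~\cite{ZZZG}, the distance $d(x,y)$ is the least number of links on a path from $x$ to $y$.

\paragraph{Upper bound for $H_A(t)$.}
A step to a parent lowers the birth time, so the diameter is at most $2t+1$. This suffices for $t<A+9$. Now let $t\ge A+9$ and $z=t-A-7$. Every node is within $A+9$ links of $V_{z-2}$. Also, each non-initial node of $V_z$ is within two links of its sponsor, through a bridge born at step $t$.

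Consider a non-initial node of $V_{z-n}$. Its number is at most $3c^{z-n}$. With $n'=\min\{z,\lfloor\kappa n\rfloor\}$, the nodes of $V_{z-n'}$ own the first
\[
6c^{z-n'}b^{n'}=6c^{\,z-n'/\kappa}\ge6c^{z-n}
\]
tokens. So the sponsor lies in $V_{z-n'}$.

Since $\kappa>2$, the $j$th iterate of the map $n\mapsto\kappa n-1$, started from $2$, is at least $\kappa^j$. Hence at most $\lceil\log_\kappa t\rceil$ moves to sponsors lead from $V_{z-2}$ to the initial triangle. The diameter is therefore at most $2(A+9+2\lceil\log_\kappa t\rceil)+1$, which proves Theorem~\ref{T1}(iii).

\paragraph{Lower bound for all admissible networks.}
We use truncated path counting, as Dereich, M\"onch and M\"orters do for random graphs~\cite{DMM}. Here a deterministic bound on the growth of neighborhoods replaces their probability estimates.

Let $B_j(U)$ be the set of nodes within distance $j$ of $U$. For real $n\ge0$, let $T(n)$ be the set of nodes of age at least $n$, so that $|T(n)|\le3c^{t-n}$. We claim that there is a constant $K_0=K_0(m,\delta)\ge1$ such that
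\begin{equation}\label{twostep}
|U|\le4c^{t-n}\quad\Longrightarrow\quad|B_2(U)|\le K_0(n+1)\,c^{\,t-n/\kappa}.
\end{equation}

To prove this, let $U'$ consist of $U$ and the parents of its nodes. For an initial node, count the two other initial nodes as its parents. Then $|U'|\le12c^{t-n}$. Put $\chi_i=(n_i+1)b^{n_i}$. Separating the ages up to $n$ from those above $n$, we get
\[
\sum_{i\in U'}\chi_i\le12c^{t-n}(n+1)b^n+\sum_{j>n}3c^{t-j}(j+1)b^j\le K(n+1)c^{\,t-n/\kappa}.
\]
The children of $i$ have total strength
\[
\sum_{\tau=t_i+1}^t2mb^{\tau-1-t_i}\cdot2b^{t-\tau}=4mn_ib^{n_i-1}\le4\chi_i .
\]
The set $B_1(U)$ consists of $U'$ and the children of $U$, so its total strength is at most $6\sum_{i\in U'}\chi_i$. Finally $|B_2(U)|\le\sum_{i\in B_1(U)}(k_i+1)$, which is at most twice that strength. This proves Eq.~(\ref{twostep}).

Let $r\ge1$ be an integer, and put
\[
y=\frac t{64\kappa^r},\qquad e_j=y\,(2\kappa^j-\kappa^{j/2})\quad(0\le j\le r).
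\]
Then $e_0=y$, and $e_{j+1}/\kappa-e_j=(1-\kappa^{-1/2})\,y\kappa^{j/2}$. For $y\ge1$ we also have $e_{j+1}\le2\kappa(y\kappa^{j/2})^2$. So there is $y_0=y_0(m,\delta)\ge1$ such that, whenever $y\ge y_0$,
\[
K_0(e_{j+1}+1)\,c^{-e_{j+1}/\kappa}\le c^{-e_j}\qquad(0\le j<r).
\]

Assume $y\ge y_0$. Define $Z_r=T(e_r)$ and $Z_j=B_2(Z_{j+1})\cup T(e_j)$ for $j<r$. Downward induction with Eq.~(\ref{twostep}) gives $|Z_j|\le4c^{t-e_j}$. In particular $|Z_0|\le Kc^{-y}N_t$. By construction, every node within distance $2j$ of a node outside $Z_0$ has age less than $e_j$, for each $j\le r$.

Consider a path of length $k\le4r$ whose two ends lie outside $Z_0$. Its node at position $p$ has age less than $e_j$, where $j=\lceil\min\{p,k-p\}/2\rceil$. That node therefore has degree at most $2b^{e_j}\le b^{2e_j}$. Each value of $j$ occurs at most four times along the path. So the number of such paths with a given start and a given length is at most
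\[
b^{\,8(e_0+\dots+e_r)}\le b^{\,32y\kappa^r}\le c^{t/2}.
\]
For two independent uniformly chosen nodes $x,x'$, it follows that
\begin{equation}\label{tail}
\Pr[d(x,x')\le4r]\le Kc^{-y}+K(4r+1)c^{-t/2}\le Kc^{-y}.
\end{equation}
The last step uses $r\le\log_\kappa t$ and $y\le t/64$.

Let $r_*=\lfloor\log_\kappa(t/(64y_0))\rfloor$. If $r_*<1$, then $t$ is bounded and there is nothing to prove. Otherwise Eq.~(\ref{tail}) applies to $r=r_*-j$, for $0\le j<r_*$, with $y\ge y_0\kappa^j$. The mean distance is then at least
\[
4\sum_{r=1}^{r_*}\Pr[d(x,x')>4r]\ge4r_*-K\sum_{j\ge0}c^{-y_0\kappa^j}\ge4\log_\kappa t-K .
\]
This proves Theorem~\ref{T2}(iii).

Since $t=\log_cN_t+O(1)$, for fixed $A$ both the diameter and the mean distance of $H_A(t)$ equal
\begin{equation}
\frac{4\ln\ln N_t}{\ln\frac{\gamma-1}{\gamma-2}}+O(1).
\end{equation}
The diameter of $G(t)$ is $t+1\asymp\ln N_t$. Because $\gamma-1>1$, the diameter of $H_A(t)$ is asymptotically smaller even than the typical distance under preferential attachment with the same exponent~\cite{DMM,CGH}. The static construction of Ref.~\cite{CH} is not admissible, so Theorem~\ref{T2}(iii) does not apply to it.

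\subsection{Degree correlations}

By Eq.~(\ref{degree}), the degree of a node determines its birth step. Set $\nu_0=3$. For $\tau'<\tau$, every admissible network has exactly $2m\nu_{\tau'}b^{\tau-1-\tau'}$ links between the nodes born at step $\tau'$ and those born at step $\tau$. The only links within one generation are the three initial ones.

The number of links joining any two given degrees is therefore the same in $H_A(t)$ as in $G(t)$. In particular, the two networks have the same average nearest-neighbor degree $k_{nn}(k)$ and the same assortativity coefficient. This completes the proof of Theorem~\ref{T1}.

\section{Conclusion and discussion}

We have shown that the power laws and degree correlations of the weighted pseudofractal web are shared by a whole class of recursions, whose members differ greatly in their transport properties. The original web has the largest clustering in the class. Its diameter, however, is logarithmic, and over long windows the Fano factor at its hubs grows as a power of the network size. Rewiring a fraction of order $\varepsilon$ of the new nodes bounds all Fano factors by $O(1/\varepsilon)$ and makes the diameter doubly logarithmic. Within the class, the first bound is sharp up to a constant factor and the second up to an additive constant.

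The gains are asymptotic, and we have not optimized the constants. For a fixed window $M$, the Poisson law remains correct in $G(t)$ up to a factor of order $M^\beta$, so the improvement in traffic matters for long windows. The lower bound of order $1/\varepsilon$ concerns sets of nodes. It remains open how small the clustering loss can be if only the Fano factors of single nodes are required to stay bounded.

\end{document}
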